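# A short proof of the tight bound for the Subset Sum bin packing algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Subset Sum algorithm for bin packing fills one bin at a time, each as full as possible. Epstein, Kleiman and Mestre proved Graham's conjecture that its asymptotic approximation ratio is $\sum_{k\ge1}1/(2^k-1)\approx1.6067$. We give a half-page proof of their upper bound, including its additive constant, using only the binomial theorem, two telescoping sums and the geometric series. A short extension gives their tight bound for items of bounded size. We also prove the matching lower bounds.

## 1. Introduction

An instance $I$ of bin packing is a nonempty finite set of items $x$ with sizes $s_x\in(0,1]$. The *load* of a set of items is its total size, and the set is *feasible* if its load is at most $1$. Let $\mathrm{OPT}(I)$ be the least number of feasible sets (bins) that partition $I$.

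The *Subset Sum algorithm* (SS) repeatedly chooses a feasible set of unpacked items of maximum load and packs it into a new bin. Ties are broken arbitrarily, and all statements below hold for every way of breaking them. Let $\mathrm{SS}(I)$ be the number of bins used. For an integer $t\ge1$ put

$$
\lambda_t=1+\sum_{i\ge1}\frac1{(t+1)2^i-1},
\qquad\text{so that}\qquad
\lambda_1=\sum_{k\ge1}\frac1{2^k-1}\approx1.6067 .
$$

**Theorem** (Epstein, Kleiman and Mestre [3]). *Let $t\ge1$ be an integer and let $\frac1{t+1}<\alpha\le\frac1t$.*

1. *Every instance with item sizes at most $\alpha$ satisfies $\mathrm{SS}(I)<\lambda_t\,\mathrm{OPT}(I)+1$.*
2. *For every $\delta>0$ there are such instances, with $\mathrm{OPT}(I)$ arbitrarily large, for which $\mathrm{SS}(I)\ge(\lambda_t-\delta)\,\mathrm{OPT}(I)$.*

*Thus the asymptotic approximation ratio of SS on these instances is exactly $\lambda_t$. For unrestricted bin packing it is $\lambda_1$.*

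### Previous work

Graham [4] proved the lower bound $\lambda_1$ in 1972 and conjectured that it is tight. Caprara and Pferschy [1] proved the upper bound $\frac43+\ln\frac43\approx1.6210$, and gave non-tight bounds for items of bounded size. The problem was settled in [3, Theorems 2.1 and 2.4, Corollaries 2.3 and 2.7]. I know of no other proof of the tight upper bound.

The proof in [3] has three parts.

- Items receive weights by a two-case rule. An exchange argument bounds the total deficit of the bins of weight less than $1$.
- The weight of an optimal bin is bounded by a nonlinear program with one variable per item. Its maximizer is found by perturbing a solution and comparing derivatives in several cases (Lemma 2.2).
- For $t\ge2$, the weights and the program are modified. A second perturbation argument reduces the new program to a one-parameter family (Lemma 2.5). That family is optimized by differentiating and estimating an infinite series (Lemma 2.6).

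### What is new

The contribution of this paper is the proof of the upper bound. It rests on two ideas.

1. **Divide each item's size by the load of the previous bin.** This single weight rule works for every $t$. The deficits telescope, so no classification of bins and no exchange argument are needed.
2. **Expand the weight as a geometric series and bound each power separately.** In an optimal bin, the $k$-th terms sum to at most $1/(2^k-1)$, where $2^k-1$ arises as $\binom k1+\dots+\binom kk$. This one-line inequality replaces the solution of the nonlinear programs.

From [3] we keep the use of weights that depend on the run of SS. We also keep the observation that the unpacked part of an optimal bin is always a candidate for the next bin. The lower-bound instances are Graham's, extended to $t\ge2$ essentially as in [3]. The proof of the theorem uses no outside result.

## 2. The upper bound for unrestricted sizes

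Let SS produce bins $B_1,\dots,B_m$, in this order, with loads $L_1,\dots,L_m$, and put $L_0=1$. The greedy rule gives $L_0\ge L_1\ge\dots\ge L_m>0$. For an item $x\in B_j$ define

$$
u_x=1-L_{j-1},
\qquad
w_x=\frac{s_x}{L_{j-1}}=\sum_{k\ge1}s_x\,u_x^{\,k-1},
$$

with the convention $0^0=1$. We call $w_x$ the *weight* of $x$. We have

$$
0\le u_x<s_x . \tag{1}
$$

Indeed, $u_x=0$ if $j=1$. If $j>1$ and $s_x\le u_x$, then $x$ could have been added to $B_{j-1}$, contrary to the greedy rule.

**Step 1: the total weight exceeds $m-1$.** Bin $B_j$ has weight $L_j/L_{j-1}$, so

$$
m-\sum_{x\in I}w_x
=\sum_{j=1}^m\frac{L_{j-1}-L_j}{L_{j-1}}
\le\sum_{j=1}^m\frac{L_{j-1}-L_j}{L_{m-1}}
=\frac{1-L_m}{L_{m-1}}<1 .
$$

The last inequality holds because (1), applied to any item of $B_m$, gives $1-L_{m-1}<L_m$.

**Step 2: every feasible set has weight at most $\lambda_1$.** Number its items $1,\dots,n$ in the order in which SS packs them, ordering items of the same bin arbitrarily. Put

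$$
g_i=1-(s_i+\dots+s_n),
$$

so that $g_1\ge0$, $g_{i+1}=g_i+s_i$ and $g_{n+1}=1$. If $i\in B_j$, then the feasible set $\{i,\dots,n\}$ was available when $B_j$ was chosen. Hence $1-g_i\le L_j\le L_{j-1}=1-u_i$. Together with (1), this gives

$$
u_i\le\min(s_i,g_i). \tag{2}
$$

For every integer $k\ge1$ and all reals with $0\le u\le\min(s,g)$, the binomial theorem gives

$$
(g+s)^k-g^k
=s\sum_{\ell=1}^k\binom k\ell s^{\ell-1}g^{k-\ell}
\ \ge\ (2^k-1)\,s\,u^{k-1}. \tag{3}
$$

By (2), this applies to each item. Therefore

$$
\sum_{i=1}^n w_i
=\sum_{k\ge1}\sum_{i=1}^n s_i\,u_i^{\,k-1}
\le\sum_{k\ge1}\sum_{i=1}^n\frac{g_{i+1}^{\,k}-g_i^{\,k}}{2^k-1}
\le\sum_{k\ge1}\frac1{2^k-1}=\lambda_1 .
$$

**Conclusion.** Apply Step 2 to each bin of an optimal packing. With Step 1, this gives

$$
\mathrm{SS}(I)-1<\sum_{x\in I}w_x\le\lambda_1\,\mathrm{OPT}(I).
$$

This proves part 1 of the theorem for $t=1$, and with it Graham's conjecture. ∎

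## 3. The upper bound for sizes at most $1/t$

Now suppose that all sizes are at most $1/t$, and put $q=1/(t+1)$. We keep the same weights. By Step 1, it suffices to show that every feasible set has weight at most $\lambda_t$.

The only additional fact we need about the packing is

$$
u_x\le q\quad\text{for every item }x. \tag{4}
$$

This is the standard fact that every bin but the last has load at least $1-q$. To prove it, note that just before such a bin is chosen, the unpacked items do not all fit into one bin. Put them into a trial bin, largest first, until an item of some size $y$ does not fit. The trial bin then holds at least $t$ items, each of size at least $y$. Its load $L$ therefore satisfies $1<L+y\le L+L/t$, so $L>1-q$. The bin chosen by SS is at least as full.

Take a feasible set, with the notation of Step 2, and view item $i$ as the interval $[g_i,g_{i+1}]$ of length $s_i$. We cut $[0,1]$ at a point $c$, and use (3) below $c$ and (4) above it. Let $g^*$ be the smallest of $g_1,\dots,g_{n+1}$ that is at least $q$, and put

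$$
c=\min(g^*,2q)\in[q,2q].
$$

If the cut splits an interval, say $g_i<c<g_{i+1}$, then $c=2q$ and $g_i<q$. In that case the lower piece has length $c-g_i>q\ge u_i$. So every piece $[g_i,g_i+s]$ below $c$, whether a whole interval or part of one, satisfies $u_i\le\min(s,g_i)$.

Fix $k\ge1$, and let a piece of item $i$ of length $s$ contribute $s\,u_i^{k-1}$. By (3) and telescoping, the pieces below $c$ contribute at most $c^k/(2^k-1)$. By (4), the pieces above $c$ contribute at most $(1-c)q^{k-1}$. Thus

$$
\sum_{i=1}^n s_i\,u_i^{\,k-1}\le f(c),
\qquad\text{where}\quad
f(z)=\frac{z^k}{2^k-1}+(1-z)\,q^{k-1}.
$$

The function $f$ is convex on $[q,2q]$, and $f(2q)-f(q)=q^k-q^k=0$. Hence $f(c)\le f(q)$. Summing over $k$ gives

$$
\sum_{i=1}^n w_i
\le\sum_{k\ge1}(1-q)q^{k-1}+\sum_{k\ge1}\frac{q^k}{2^k-1}
=1+\sum_{k\ge1}\sum_{j\ge1}\Big(\frac q{2^j}\Big)^{k}
=1+\sum_{j\ge1}\frac1{(t+1)2^j-1}
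=\lambda_t .
$$

This proves part 1 for every $t$. ∎

## 4. The lower bound

Fix $r\ge1$ and put $M_i=(t+1)2^i$ for $0\le i\le r$. Let $N$ be any positive common multiple of $M_1-1,\dots,M_r-1$, and choose

$$
0<\varepsilon\le\min\Big(M_r^{-2},\ \alpha-\tfrac1{t+1}\Big).
$$

An item of *type $i$* has size $1/M_i+\varepsilon\le\alpha$, and we call $1/M_i$ its *nominal size*. The instance $I$ has $tN$ items of type $0$ and $N$ items of each of the types $1,\dots,r$.

**The optimum.** A set of $t$ items of type $0$ and one item of each other type has load $1-1/M_r+(t+r)\varepsilon$. This is at most $1$ because $t+r\le M_r$. No bin holds more than $t$ items of type $0$. Hence $\mathrm{OPT}(I)=N$.

**The run of SS.** Suppose that only types $0,\dots,i$ remain. The total nominal size of a feasible set is a multiple of $1/M_i$ and is less than $1$, so it is at most $(M_i-1)/M_i$. In particular, the set has at most $M_i-1$ items. Its load is therefore at most

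$$
\frac{M_i-1}{M_i}+(M_i-1)\varepsilon ,
$$

with equality exactly when it consists of $M_i-1$ items of type $i$. Such a set is feasible, since $\varepsilon\le M_i^{-2}$.

The number of items of type $i$ is divisible by $M_i-1$; for $i=0$ this holds because $M_0-1=t$. So SS is forced to pack the types separately, in the order $r,r-1,\dots,0$, with $M_i-1$ items of type $i$ per bin. It follows that

$$
\frac{\mathrm{SS}(I)}{\mathrm{OPT}(I)}=1+\sum_{i=1}^r\frac1{(t+1)2^i-1}.
$$

The right side tends to $\lambda_t$ as $r\to\infty$, and $N$ can be arbitrarily large. This proves part 2. ∎

## 5. Remarks

**Why nothing is lost in Step 2.** Inequality (3) is an equality for all $k$ at once when $u=s=g$. Here $s=g$ means that removing the item doubles the free space in its optimal bin. This is what the sizes $\dots,\frac18,\frac14,\frac12$ of Graham's example do. Each bin of the optimum then costs $\sum_{i,k\ge1}2^{-ik}$ in the limit. The lower bound groups this double series by the item type $i$, and the upper bound groups it by the power $k$.

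**The program of [3].** Theorem 2.1 of [3] is first stated with its constant defined as the supremum, over all $n$ and all nonnegative sizes of sum at most $1$, of

$$
\sum_{i=1}^n\frac{s_i}{1-\min(g_i,s_i,\dots,s_n)}
$$

(in our indexing). The numbers $u_i=\min(g_i,s_i,\dots,s_n)$ satisfy (2), so the computation in Step 2 bounds this sum by $\lambda_1$. The sizes $2^{-n},\dots,\frac14,\frac12$ give the value $\sum_{k=1}^n1/(2^k-1)$. So our argument also shows that this supremum is $\lambda_1$.

**Selfish bin packing.** In the bin packing game, each item is a player, and the items in a bin share its unit cost in proportion to their sizes. A packing is a *strong equilibrium* if no coalition of items can move so that all its members pay strictly less. Epstein and Kleiman [2] proved that the strong equilibria are exactly the possible outputs of SS. Both parts of the theorem hold for every run of SS. Hence, as in [3], the asymptotic strong price of anarchy and strong price of stability both equal $\lambda_t$ when sizes are bounded by $\alpha\in(\frac1{t+1},\frac1t]$. The separate bounds in [3] for ordinary Nash equilibria are not treated here.
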